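\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\mc}{\mathcal}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ssx}{\mathsf{x}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\cont}[1]{\langle #1\rangle}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Odd reflections and extensions of deformed $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
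We show that an odd reflection of a deformed Cartan matrix preserves the space of currents commuting with the screening operators. We deduce the conjecture of Feigin, Jimbo and Mukhin that the extended deformed $W$-algebras of types $\gl(n|m)$ and $\osp(2|2n)$ are independent of the Dynkin diagram. We find the extension currents and their commutation relations for all $n,m$ and all Dynkin diagrams of $\gl(n|m)$, and we prove the expected commutator formula for $\osp(2|2n)$.
\end{abstract}

\maketitle

\section{Introduction}

Deformed $W$-algebras are usually given by free fields. Their currents are finite sums of vertex operators commuting with the screening operators of a deformed Cartan matrix, and the terms of these sums are recorded by $qq$-characters, \cite{FR,KP,FJMV}. A Lie superalgebra has several Dynkin diagrams, hence several systems of screening operators. It is not clear a priori that they define the same algebra.

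Feigin, Jimbo and Mukhin \cite{FJM1} found that in types $\gl(n|m)$ and $\osp(2|2n)$ the screening operators also commute with two currents $E(z)$, $F(z)$ of non-zero momentum. These generate the extended deformed $W$-algebra, which for $m=1$ is a $q$-analog of the algebras of \cite{FS}. In \cite{FJM1} the relations $EE$, $FF$, and the relations with the first $W$-current $T(z)$, are computed for the symmetric diagrams of $\gl(2n|1)$ and $\osp(2|2n)$. The commutator $[E,F]$ is computed for the first of these. Three statements are left as conjectures or expectations:
\begin{itemize}
\item the extended algebra is the same for all Dynkin diagrams;
\item every diagram of $\gl(n|m)$ has a pair of basic $qq$-characters whose product is of degree zero and contains $2^{nm}$ terms;
\item for $\osp(2|2n)$, the commutator $[E,F]$ is a sum of $2n$ delta functions multiplied by fundamental $W$-currents.
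\end{itemize}
In this paper we prove all three, and we obtain the relations for all $n,m$ and all diagrams.

Consider the example of $\gl(2|2)$. There are six diagrams, and the numbers of terms in $(E,F)$ turn out to be
$$(16,1),\quad (8,2),\quad (4,4),\quad (4,4),\quad (2,8),\quad (1,16).$$
So the isomorphism cannot be a linear change of bosons. It is a linear change of fermions. A fermionic screening current is a free fermion $\varphi(z)$. The commutant of its screening operator is generated by the orthogonal bosons, by $\varphi(z)$, and by the difference $\varphi^*(sz)-\varphi^*(z/s)$ of the conjugate fermion. Exchanging the last two fields is a symmetry. Our main tool, Theorem \ref{refl thm}, says that this symmetry takes \emph{every} current commuting with \emph{all} screening operators to a current commuting with all screening operators of the reflected diagram. The theorem does not use the type of the Cartan matrix. It allows derivatives of vertex operators, which are needed beyond basic $qq$-characters.

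For $\gl(n|m)$, the terms of $E$ and $F$ are labeled by interlacing sequences of partitions, see Theorem \ref{E thm}, and the independence of the diagram is Theorem \ref{indep thm}. The relations are Theorems \ref{EE thm}, \ref{EF thm}, \ref{TE thm}. In particular, if a diagram is drawn as a lattice path in the $n\times m$ rectangle, then $[E,F]$ has one delta function for each of the $nm$ lattice points off the path. For $\osp(2|2n)$, the independence is Theorem \ref{osp indep thm}. The commutator, with explicit constants, is Theorem \ref{osp EF thm}.

\medskip

The closest earlier work is that of Bershtein, Bourgine and Fursman \cite{BBF}. Using mutations of chiral cluster seeds, they settle the conjecture for $\gl(n|1)$, a case also studied in \cite{H,FJM2}. They also relate the realizations of the non-extended algebra of type $\gl(n|m)$, for which see \cite{BFM,Ko}. The fermionic symmetry itself is not new. It appears in conformal field theory in \cite{LS,P} and as a quantum toroidal $R$-matrix in \cite[Appendix A]{FJM2}, and our map $\sigma$ should be viewed as a version of the mutation in \cite{BBF}. What we add is the invariance of the whole commutant, an analog of the invariance of upper bounds in \cite{BFZ}, and the results on $E,F$ for $\gl(n|m)$ with $n,m\ge2$ and for $\osp(2|2n)$.

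We work with generic parameters and generic Fock modules. We do not claim that our relations form a complete set of defining relations.

\medskip

The plan is as follows. Section \ref{cur sec} sets up currents and screening operators. Section \ref{refl sec} is devoted to odd reflections. We treat $\gl(n|m)$ in Section \ref{gl sec} and $\osp(2|2n)$ in Section \ref{osp sec}.

\section{Currents and screening operators}\label{cur sec}

In this section we recall the free fields of \cite[Section 3.1]{FJM1} and enlarge the class of currents by allowing derivatives.

\subsection{Free fields}
Fix multiplicatively independent $s_1,s_2\in\C^\times$ together with their logarithms. Set
$$s=(s_1s_2)^{-1},\qquad q_1=s_1^2,\qquad q_2=s_2^2,\qquad p=s^2.$$
In \cite{FJM1}, $s$ is called $s_3$ and $s_2$ is also called $q$. Let $\Gamma$ be the group generated by $s_1,s_2$. An \emph{orbit} is a coset of $p^\Z$ in $\Gamma$. Let $R=\Z[\Gamma]$ and $[a]=a-a^{-1}\in R$. For $h=\sum n_aa\in R$ put $h(t)=\sum n_aa^t$. We write $x/sy$ for $x/(sy)$, and $\doteq$ for equality up to a non-zero constant.

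A \emph{screening matrix} is a symmetric matrix $b=(b_{ij})_{i,j\in I}$ whose entries are integer combinations of the $[a]$, such that
$$\kappa(t)=b(t)/(s^t-s^{-t})$$
is invertible at all $t\in\Z$, including $t=0$. The symmetrized deformed Cartan matrix of \cite{FJM1} is $[s]\,b$.

Consider the Heisenberg algebra $\mc H$ with the non-zero commutators
$$[\sss_{i,r},\sss_{j,-r}]=-\kappa_{ij}(r)/r\quad(r\neq0),\qquad [\sss_{i,0},Q_{\sss_j}]=\kappa_{ij}(0).$$
Put $\ssx_{i,r}=\sum_j(\kappa(r)^{-1})_{ij}\sss_{j,r}$, $Q_{\ssx_i}=\sum_j(\kappa(0)^{-1})_{ij}Q_{\sss_j}$, and
$$S_i(z)=e^{Q_{\sss_i}}z^{\sss_{i,0}}\no{\exp\sum_{r\ne0}\sss_{i,r}z^{-r}},\qquad
X_i(z)=e^{Q_{\ssx_i}}z^{\ssx_{i,0}}\no{\exp\sum_{r\ne0}\ssx_{i,r}z^{-r}}.$$
We write $V(z)W(w)=\cont{V(z)W(w)}\no{V(z)W(w)}$ for vertex operators. The signs are chosen so that
$$\cont{S_i(z)X_j(w)}=\cont{X_j(z)S_i(w)}=(z-w)^{\delta_{ij}}.$$

For $h\in R$ let $V^h(z)=\no{\prod_aV(az)^{n_a}}$. This depends only on $h(r)$, $r\in\Z$, and $h'(0)$, so it also makes sense for $h=[a]/[s]$. The root currents are
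$$A_i(z)=\no{S_i(z/s)S_i(sz)^{-1}}=\no{\prod_jX_j^{-b_{ij}}(z)}.$$
As rational functions,
\begin{equation}\label{AX}
\cont{A_i(y)^{-1}X_j(x)}=\cont{X_j(x)A_i(y)^{-1}}=\Bigl(\frac{sy-x}{y/s-x}\Bigr)^{\delta_{ij}}.
\end{equation}
The variables of $qq$-characters are $Y_i=X_i^{-1}$ at a fermionic node, and $Y_i=X_i^{[a]}$ at a bosonic node with symmetrizing factor $-[a][s]$.

For $P\in\C^I$, let $\mc F_P$ be the Fock module with $\sss_{i,0}=P_i$. The $X_i(z)$ act on $\mathbb F_P=\bigoplus_{k\in\Z^I}\mc F_{P+k}$. By generic $P$ we mean $P$ outside a countable union of affine hyperplanes.

\subsection{The commutant}
Let
$$\mc A=\C\bigl[X_i^{(k)}(c),\,X_i(c)^{-1}\mid i\in I,\ c\in\Gamma,\ k\ge0\bigr].$$
We regard the generators as the derivatives of formal germs $X_i(x)$ at the points of $\Gamma$. Accordingly, variables in $\mc A$-valued expressions range over formal neighborhoods of points of $\Gamma$. A \emph{monomial} is a product of the $X_i(c)^{\pm1}$, and $\deg_i$ is the total degree in $X_i$.

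Substituting the vertex operator $X_i(xz)$ for $X_i(x)$ and normal ordering, we attach a current $V(z)$ to each $V\in\mc A$. This map is injective, because the sequences $(r^kc^r)_{r>0}$ are linearly independent.

Let $\theta_{j,w}$ be the substitution $X_j(x)\mapsto(w-x)X_j(x)$, and put
$$\Theta_j^k(w)V=p^{-k}\prod_{r=0}^{k-1}A_j(p^{-r}w/s)\cdot\theta_{j,p^{-k}w}V .$$
For homogeneous $V$ we have
$$p^{-k}S_j(p^{-k}wz)V(z)=z^{\deg_jV}\no{S_j(wz)\,(\Theta^k_j(w)V)(z)}.$$
We say that $V$ \emph{commutes with the $j$-th screening operator}, and write $V\in\mc K_j$, if for each $c\in\Gamma$ and all large $L$
\begin{equation}\label{comm}
\sum_{k=0}^{2L}\Theta_j^k(w)V\quad\text{is regular at } w=p^Lc .
\end{equation}
In other words, the singular parts of $S_j(w)V(1)\,dw$ add up to zero along every orbit, cf.\ \cite{KP}. For a bosonized basic $qq$-character the poles are simple and residues can cancel only within an orbit, so \eqref{comm} is the formal commutativity of \cite{FJM1}.

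Set $\mc K=\bigcap_j\mc K_j$. Its elements of degree zero are the currents of the deformed $W$-algebra.

\subsection{Products and rationalization}\label{prod sec}
Since $\det b\neq0$, the Taylor coefficients of the germs $A_i^{-1}$ are algebraically independent. We say that $V\in\mc A$ has the \emph{top monomial} $v$ if $V/v$ is a polynomial in them with constant term $1$. If $V_1,V_2$ have top monomials $v_1,v_2$, we set
$$V_1(z)*V_2(w)=\frac{V_1(z)V_2(w)}{\cont{v_1(z)v_2(w)}},\qquad [V_1(z),V_2(w)]_*=V_1(z)*V_2(w)-V_2(w)*V_1(z).$$
For three currents we divide by all three contractions. By \eqref{AX}, such a product is the expansion of a sum of normally ordered terms with rational coefficients, and this sum does not depend on the order of the factors. Its poles lie on the divisors where a ratio of two variables belongs to $\Gamma$.

A simple pole contributes a term with $\delta(x)=\sum_{r\in\Z}x^r$ to the commutator. On a Fock module this term includes a non-integer power of $x$, which we do not display.

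\begin{lem}\label{prod lem}
{\rm(i)} In a $*$-product of three currents, the order of a pole along a divisor relating two of the variables is at most its order in the $*$-product of these two currents.

{\rm(ii)} If $V_1,V_2\in\mc K$, then the Laurent coefficients of $V_1(z)*V_2(uz)$ at any point $u=c\in\Gamma$ belong to $\mc K$.
\end{lem}
\begin{proof}
(i) Put the two currents next to each other, clear the poles of their product, and expand in the third variable. All coefficients of the expansion are regular along the divisor. Hence so is the rational function.

(ii) Take $V=V_1(1)*V_2(u)$ in \eqref{comm}. The same argument shows that the sum has no pole along $w=\mathrm{const}$, because $V_1\in\mc K_j$, and none along $w/u=\mathrm{const}$, because $V_2\in\mc K_j$. Locally the only remaining pole is $u=c$. So the Laurent coefficients in $u-c$ are regular in $w$.
\end{proof}

Let $E,F\in\mc K$, and let $D(z),\bar D(z)$ be vertex operators in auxiliary bosons commuting with $\mc H$. The \emph{extended algebra} is generated by the auxiliary bosons and the Fourier coefficients of
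$$\mathsf E(z)=D(z)E(z),\qquad \mathsf F(z)=\bar D(z)F(z).$$
In the rationalization of \cite[Section 3.3]{FJM1}, $D,\bar D$ are chosen so that the contractions of the top terms in $\mathsf{EE}$, $\mathsf{FF}$, $\mathsf{EF}$, $\mathsf{FE}$ are $\frac{z-w}{z-pw}$, $\frac{z-w}{z-p^{-1}w}$, $1$, $1$. With this choice,
\begin{equation}\label{rat}
\begin{aligned}
(z-pw)\mathsf E(z)\mathsf E(w)&=(z-w)\,\no{D(z)D(w)}\ E(z)*E(w),\\
[\mathsf E(z),\mathsf F(w)]&=\no{D(z)\bar D(w)}\ [E(z),F(w)]_*\,.
\end{aligned}
\end{equation}
It is therefore enough to study $*$-products.

\section{Odd reflections}\label{refl sec}

In this section we compare the commutants of two screening matrices related by an odd reflection.

\subsection{The reflected matrix}
Let $o\in I$ and $J\subset I\setminus\{o\}$. Assume that
\begin{equation}\label{hyp}
b_{oo}=[s],\qquad b_{oj}=[a_j]\ \text{ with } a_j\in\Gamma\setminus s^\Z\quad(j\in J),
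\end{equation}
and that the other $b_{oj}$ vanish. The \emph{odd reflection} $\tilde b$ of $b$ at $o$ is given by
$$\tilde b_{oj}=[1/sa_j],\qquad \tilde b_{jk}=b_{jk}+[sa_ja_k]\qquad(j,k\in J),$$
the remaining entries being unchanged. This operation is an involution. The identity $[sa][sa']-[a][a']=[s][saa']$ shows that
\begin{equation}\label{schur}
\tilde\kappa_{jk}-\tilde\kappa_{jo}\tilde\kappa_{ok}=\kappa_{jk}-\kappa_{jo}\kappa_{ok}\qquad(j,k\ne o).
\end{equation}
In particular $\det\tilde b=\det b$. We use the same algebra $\mc A$ for both matrices, and mark the objects attached to $\tilde b$ by a tilde.

Let $\mc B\subset\mc A$ be generated by the variables of colors $j\neq o$. Put
\begin{equation}\label{fg}
f(y)=\prod_{j\in J}X_j(y/a_j),\qquad g(y)=\prod_{j\in J}X_j(a_jy).
\end{equation}
Then $\tilde f(y)=g(sy)$ and $\tilde g(y)=f(y/s)$. For $j\in J$ there is a $\mc B$-valued germ $A_j^\perp$ such that
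\begin{equation}\label{roots}
\begin{aligned}
A_o(y)&=\frac{f(y)X_o(y/s)}{g(y)X_o(sy)},&
A_j(y)&=A_j^\perp(y)\frac{X_o(y/a_j)}{X_o(a_jy)},\\
\tilde A_o(y)&=\frac{g(sy)X_o(y/s)}{f(y/s)X_o(sy)},\qquad&
\tilde A_j(y)&=A_j^\perp(y)\frac{f(y/sa_j)X_o(sa_jy)}{g(sa_jy)X_o(y/sa_j)}.
\end{aligned}
\end{equation}

\subsection{The fermionic screening operator}
Define a $\mc B$-multilinear product by
$$X_o(x_1)^{\epsilon_1}\circ\dots\circ X_o(x_r)^{\epsilon_r}=\prod_{i<i'}(x_i-x_{i'})^{\epsilon_i\epsilon_{i'}}\prod_iX_o(x_i)^{\epsilon_i},\qquad \epsilon_i=\pm1 .$$
For this product $\phi(x)=xX_o(x)$ and $\phi^*(y)=X_o(y)^{-1}$ are free fermions:
$$\phi(x)\circ\phi^*(y)=\omega(x/y)+\text{regular},\qquad \omega(t)=\frac{t+1}{2(t-1)}=-\omega(1/t).$$

Given a propagator, the Wick products are defined recursively by Wick's formula. Namely, a $\circ$-product is the signed sum, over all partial pairings, of the propagators of the pairs times the Wick product of the unpaired fields. Wick products are skew-symmetric. They are regular if the propagator has the same singularities as the product of two fields.

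The Wick products with the propagator $\omega$ identify $\mc A$ with the exterior algebra over $\mc B$ on the Taylor coefficients of $\phi$ and $\phi^*$ at the points of $\Gamma$. For one point this is the boson-fermion correspondence, \cite[Section 5.2]{Ka}. The factors $(x_i-x_{i'})^{\pm1}$ and the propagators between different points are regular, and they change the tensor product of the one-point isomorphisms by invertible triangular maps.

Introduce the fields
$$\xi(y)=f(y)\phi^*(sy)-g(y)\phi^*(y/s),\qquad \tilde\xi(x)=g(sx)\phi^*(sx)-f(x/s)\phi^*(x/s).$$
For $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_l)$ put
\begin{align*}
\Pi(x;y)&=\phi(x_1)\circ\dots\circ\phi(x_k)\circ\xi(y_1)\circ\dots\circ\xi(y_l),\\
\tilde\Pi(x;y)&=(-1)^l\,\tilde\xi(x_1)\circ\dots\circ\tilde\xi(x_k)\circ\phi(y_1)\circ\dots\circ\phi(y_l).
\end{align*}
For $k=l=1$ these are equal, modulo regular terms, to
$$G(x,y)=f(y)\omega(x/sy)-g(y)\omega(sx/y)\quad\text{and}\quad f(x/s)\omega(x/sy)-g(sx)\omega(sx/y).$$
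The difference of these two expressions is regular. Hence the Wick products $N(x;y)$ and $\tilde N(x;y)$, obtained from $\Pi$ and $\tilde\Pi$ with the \emph{same} propagator $G$, are both regular.

All of this makes sense for arbitrary germs $f,g$ with coefficients in $\mc B\otimes O$, where $O$ is a commutative $\C$-algebra. We need this generality in the next lemma. Identities between generating functions are understood coefficientwise, after clearing scalar denominators.

\begin{lem}\label{basis lem}
Suppose that in each orbit we can choose a point $c$ such that $f(p^kc)$ is invertible for $k>0$ and $g(p^kc)$ is invertible for $k\le0$. Call the points $sc$ the base points. Then $\mc A\otimes O$ is the exterior algebra over $\mc B\otimes O$ on the Taylor coefficients of $\phi$ and $\xi$ at all points and of $\phi^*$ at the base points.

In particular, there is a $\mc B\otimes O$-linear endomorphism $\sigma_{f,g}$ of $\mc A\otimes O$ such that $\sigma_{f,g}\Pi=\tilde\Pi$ for all $k,l$.
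\end{lem}
\begin{proof}
The germ of $\xi$ at $p^kc$ involves the germs of $\phi^*$ at $sp^kc$ and $sp^{k-1}c$. We can solve for the former if $k>0$ and for the latter if $k\le0$. So the change of generators is triangular and invertible.

We have $N=\phi(x_1)\wedge\dots\wedge\xi(y_l)$. Send its Taylor coefficients to those of $\tilde N$, which is possible by skew-symmetry, and send the other basis elements to zero. Wick's formula then gives $\Pi\mapsto\tilde\Pi$.
\end{proof}

We return to the germs \eqref{fg}, which are invertible everywhere.

\begin{lem}\label{ker lem}
The space $\mc K_o$ is the $\mc B$-span of the Taylor coefficients of all $N(x;y)$. The restriction $\sigma$ of $\sigma_{f,g}$ to $\mc K_o$ is a bijection $\mc K_o\to\tilde{\mc K}_o$.
\end{lem}
\begin{proof}
By \eqref{roots},
$$\phi(w)\cdot\Theta_o^k(w)V=\rho_k(w)\,\phi(p^{-k}w)\circ V,\qquad \rho_k(w)=\prod_{r=0}^{k-1}\frac{f(p^{-r}w/s)}{g(p^{-r}w/s)}.$$
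By Wick's formula, the sum over $k$ equals $\mc DV$ modulo regular terms, where $\mc D$ is the odd derivation of the exterior algebra given by
$$\mc D\phi(x)=0,\qquad \mc D\phi^*(y)=\sum_k\rho_k(w)\,\omega(p^{-k}w/y).$$
In $\mc D\xi(y)$, the coefficient of $\omega(p^{-k}w/sy)$ is $\rho_k(w)f(y)-\rho_{k+1}(w)g(y)$. It vanishes at $p^{-k}w=sy$, so $\mc D\xi(y)$ is regular.

On the other hand, $\mc D$ applied to the $r$-th Taylor coefficient of $\phi^*$ at the base point of the orbit of $w$ has a pole of order $r+1$ with an invertible leading coefficient. Looking at the largest $r$ which occurs in $V$, we see that $V\in\mc K_o$ if and only if $V$ contains none of the base generators. This proves the first statement.

The propagator $G$ differs by a regular function from the one used for $\tilde b$. Hence the Taylor coefficients of $\tilde N$ lie in $\tilde{\mc K}_o$. Finally $\tilde\sigma\sigma\Pi=(-1)^{k+l}\Pi$, and likewise in the other order.
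\end{proof}

\subsection{The other screening operators}
The following lemma is the key step.

\begin{lem}\label{key lem}
If $j\ne o$ and $V\in\mc K_o\cap\mc K_j$, then $\sigma V\in\tilde{\mc K}_j$.
\end{lem}
\begin{proof}
If $j\notin J$, then $A_j=\tilde A_j$ is $\mc B$-valued and $\theta_{j,w}$ fixes $\Pi,\tilde\Pi$, so the statement is clear.

Let $j\in J$ and $a=a_j$. We denote the action of $\theta_{j,w}$ by a subscript $w$, so that
$$f_w(y)=(w-y/a)f(y),\qquad g_w(y)=(w-ay)g(y).$$
Fix $c\in\Gamma$, and let $O$ be the local ring of $\C[w]$ at $w=c$. The germ $f_w$ fails to be invertible only at $y=ac$, and $g_w$ only at $y=c/a$. By \eqref{hyp} these points lie in different orbits. So Lemma \ref{basis lem} gives a map $\sigma_w=\sigma_{f_w,g_w}$ with $\sigma_w\Pi_w=\tilde\Pi_w$. It extends by continuity to Laurent series in $w-c$, and it takes regular series to regular series. Thus it suffices to prove
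\begin{equation}\label{intertw}
\sigma_w\,\Theta_j^k(w)V=\tilde\Theta_j^k(w)\,\sigma V\qquad(V\in\mc K_o,\ k\ge0).
\end{equation}
The operators $\Theta_j^k$ and $\tilde\Theta_j^k$ act on coefficients from $\mc B$ in the same way. By Lemma \ref{ker lem} we may therefore take $V=\Pi(x;y)$.

Put $x_0=w/sa$ and $y_0=aw$. Since $f_w(y_0)=g_w(sx_0)=0$, each of $\xi_w(y_0)$, $\tilde\xi_w(x_0)$ has only one term, and
$$\Pi_w(x_0;y_0)=-w\,g(aw)\frac{X_o(w/sa)}{X_o(aw/s)},\qquad
\tilde\Pi_w(x_0;y_0)=-w\,f(w/pa)\frac{X_o(aw)}{X_o(w/pa)}.$$
Comparing with \eqref{roots}, we get
$$A_j(w/s)=\rho\,\Pi_w(x_0;y_0),\qquad \tilde A_j(w/s)=\rho\,\tilde\Pi_w(x_0;y_0),\qquad \rho=-\frac{A_j^\perp(w/s)}{w\,g(aw)}.$$

The $\circ$-product with $A_j(w/s)$ differs from the ordinary product by a factor $u(x)^{\pm1}$ for each $X_o(x)^{\pm1}$. For $\tilde A_j(w/s)$ the factor is $v(x)^{\pm1}$. Here
$$u(x)=\frac{x_0-x}{aw/s-x},\qquad v(y)=\frac{y_0-y}{w/pa-y}.$$
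These functions satisfy
$$u(sy)v(y)=\frac{f_w(y)}{f_{w/p}(y)},\qquad u(y/s)v(y)=\frac{g_w(y)}{g_{w/p}(y)}.$$
So the first rescaling turns $\phi(x)$, $\xi_w(y)$ into $u(x)\phi(x)$, $v(y)\xi_{w/p}(y)$. The second turns $\tilde\xi_w(x)$, $\phi(y)$ into $u(x)\tilde\xi_{w/p}(x)$, $v(y)\phi(y)$. Consequently
\begin{equation}\label{step}
\begin{aligned}
A_j(w/s)\,\Pi_{w/p}(x;y)&=\rho'\,\Pi_w(x,x_0;y_0,y),\\
\tilde A_j(w/s)\,\tilde\Pi_{w/p}(x;y)&=\rho'\,\tilde\Pi_w(x,x_0;y_0,y),
\end{aligned}
\qquad \rho'=\frac{\rho}{\prod_{i\ge1} u(x_i)\prod_{i\ge1} v(y_i)}.
\end{equation}

Apply \eqref{step} $k$ times. The added variables are $p^{-r}x_0$ and $p^{-r}y_0$ with $0\le r<k$. Since $a^2\notin p^\Z$, the products $\Pi,\tilde\Pi$ have no poles between these variables, and $u(p^{-r}x_0)$, $v(p^{-r}y_0)$ are finite and non-zero for $r>0$. We conclude that $\Theta^k_j(w)\Pi$ and $\tilde\Theta^k_j(w)\tilde\Pi$ are the same $\mc B$-valued multiple of $\Pi_w$ and of $\tilde\Pi_w$, taken in the enlarged set of variables. This proves \eqref{intertw}.
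\end{proof}

\subsection{The reflection theorem}

\begin{thm}\label{refl thm}
Assume \eqref{hyp}.

{\rm(i)} The map $\sigma$ restricts to a bijection $\mc K\to\tilde{\mc K}$ which identifies the parts of degree zero.

{\rm(ii)} Suppose $p^{P_o+k}\ne1$ for all $k\in\Z$. Then there is a linear isomorphism $\mc R:\mathbb F_P\to\tilde{\mathbb F}_{\tilde P}$, where $P\mapsto\tilde P$ is an invertible affine map, such that for all homogeneous $V\in\mc K_o$
$$\mc R\,V(z)\,\mc R^{-1}=z^{-\deg_oV}(\sigma V)(z).$$
\end{thm}
\begin{proof}
The map $\sigma$ changes a degree $(d_i)$ by $d_o\mapsto-d_o$ and $d_j\mapsto d_j+d_o$, $j\in J$. So (i) follows from Lemmas \ref{ker lem} and \ref{key lem}, applied to $b$ and to $\tilde b$.

For (ii), write $\mc H=\mc H_o\otimes\mc H^\perp$, where $\mc H_o$ is generated by the modes of $S_o$, and $\mc H^\perp$ by those of $X_j$, $j\neq o$. The commutators in $\mc H^\perp$ are given by the inverse of the matrix \eqref{schur}. Hence we can identify $\mc H$ with $\tilde{\mc H}$ so that $\tilde S_o=S_o$ and $\tilde X_j=X_j$ for $j\ne o$. Then
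$$X_o=S_oU,\quad \tilde X_o=S_o\tilde U,\qquad U=\no{\prod_{j\in J}X_j^{-[a_j]/[s]}},\quad \tilde U=\no{\prod_{j\in J}X_j^{[sa_j]/[s]}}.$$
Put $\varphi(z)=zS_o(z)$, $\varphi^*(z)=\no{S_o(z)^{-1}}$ and $\chi(z)=\varphi^*(sz)-\varphi^*(z/s)$. The identities
$$a^{-1}[s]+s[a]=a[s]+s^{-1}[a]=[sa]$$
show that the current of $\xi$ is $\chi\tilde U$. By symmetry, the current of $\tilde\xi$ is $\chi U$. Let $d=k-l$ and $\mc U=\no{\prod U(x_iz)\prod\tilde U(y_iz)}$. We obtain
\begin{equation}\label{quant}
\begin{aligned}
z^{d(d+1)/2}\,\Pi(x;y)(z)&=\varphi(x_1z)\cdots\varphi(x_kz)\,\chi(y_1z)\cdots\chi(y_lz)\;\mc U,\\
z^{d(d-1)/2}\,\tilde\Pi(x;y)(z)&=(-1)^l\chi(x_1z)\cdots\chi(x_kz)\,\varphi(y_1z)\cdots\varphi(y_lz)\;\mc U.
\end{aligned}
\end{equation}
It remains to find an operator on the $\mc H_o$-factor which conjugates $\varphi$ to $\chi$ and $\chi$ to $-\varphi$.

Let $\alpha=P_o$. On the sum of the Fock modules of $\mc H_o$ with momenta in $\alpha+\Z$ we have
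$$\varphi(z)=\sum_{r\in\alpha+\Z}\varphi_rz^r,\qquad\varphi^*(z)=\sum_{r\in\alpha+\Z}\varphi^*_rz^{-r},\qquad \varphi_r\varphi^*_{r'}+\varphi^*_{r'}\varphi_r=\delta_{rr'}.$$
This sum is the irreducible Clifford module generated by a vector $|\alpha\rangle$ which is killed by $\varphi_r$, $r\le\alpha$, and by $\varphi^*_r$, $r>\alpha$. The isomorphism of Clifford algebras
$$\varphi_r\mapsto(s^r-s^{-r})\varphi^*_{-r},\qquad \varphi^*_r\mapsto(s^r-s^{-r})^{-1}\varphi_{-r}$$
acts on $\varphi,\chi$ as required. It takes the annihilator of $|\alpha\rangle$ to that of $|-\alpha-1\rangle$, so it is implemented by an operator $\mc R$. On momenta we get $\tilde P_o=-P_o-1$ and $\tilde P_j=P_j+P_o+1+\kappa_{oj}(0)$ for $j\in J$, the others being unchanged. This maps $P+\Z^I$ onto $\tilde P+\Z^I$.
\end{proof}

\subsection{Reflection of $qq$-characters}
We now describe $\sigma$ on the simplest elements. Let $\tau$ be the automorphism of the group of monomials which fixes the $X_j(c)$, $j\ne o$, and sends $X_o(c)$ to $f(c/s)X_o(c/s)^{-1}$. By \eqref{roots},
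\begin{equation}\label{tau}
\tau A_o(c)=\tilde A_o(c/s)^{-1},\qquad \tau A_j(c)=\tilde A_j(c)\tilde A_o(a_jc)\quad(j\in J),
\end{equation}
and $\tau$ fixes the other roots.

Let $M$ be a monomial whose part of color $o$ is $\prod_{i=1}^kX_o(x_i)\prod_{i=1}^lX_o(sy_i)^{-1}$, where the $k+l$ arguments lie in different orbits. The sets of monomials occurring in
$$M\prod_{i=1}^l\bigl(1+A_o(y_i)^{-1}\bigr)\qquad\text{and}\qquad \tau(M)\prod_{i=1}^k\bigl(1+\tilde A_o(x_i)\bigr)$$
will be called a \emph{cube} of color $o$ and the \emph{reflected cube}. The latter is a cube for $\tilde b$.

Let $\cont{\ \ }_o$ denote the contraction computed by the rule $\cont{X_o(z)X_o(w)}_o=z-w$, with the other colors ignored.

\begin{lem}\label{cube lem}
{\rm(i)} The elements of $\mc K_o$ supported on a cube form a line. In a non-zero element of this line all coefficients are non-zero. The map $\sigma$ takes it onto the line of the reflected cube.

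{\rm(ii)} Let $v_1,v_2$ be monomials from two cubes. The ratio $\cont{v_1(z)v_2(w)}/\cont{v_1(z)v_2(w)}_o$ does not change if we replace $b$ by $\tilde b$ and $v_1,v_2$ by any monomials from the reflected cubes.
\end{lem}
\begin{proof}
Since the orbits are different, $\Pi(x;y)$ and $\tilde\Pi(x;y)$ are finite at the given points and all their coefficients are non-zero. After multiplication by a common monomial from $\mc B$, their supports are the two cubes.

On the orbit of $sy_i$ each monomial of the cube produces exactly one simple pole. So \eqref{comm} fixes the ratio of the coefficients of any two monomials which differ by $A_o(y_i)$. This proves (i).

The ratio in (ii) is the contraction of the $\mc H^\perp$-factors, and these agree by \eqref{quant}.
\end{proof}

\section{The case of $\gl(n|m)$}\label{gl sec}

In this section $n,m\ge1$ are arbitrary.

\subsection{The $qq$-characters}
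A Dynkin diagram is given by a word $\bc=(c_1,\dots,c_{n+m})$ with $n$ letters $2$ and $m$ letters $1$, \cite{FJMV}. The nodes are $i=1,\dots,n+m-1$, and $b$ is tridiagonal:
$$b_{ii}=[s]+(c_i+c_{i+1}-3)[s_2/s_1],\qquad b_{i-1,i}=[s_{3-c_i}].$$
We have $\det b=\pm[s_1]^{n-1}[s_2]^{m-1}[s_2^ns_1^m]$, so $b$ is a screening matrix. If $c_i\ne c_{i+1}$, then the node $i$ satisfies \eqref{hyp}, and the odd reflection exchanges $c_i$ and $c_{i+1}$. Thus all diagrams are connected by odd reflections. The standard diagram is $(2^n,1^m)$.

Let $n_i$ and $m_i$ be the numbers of letters $2$ and $1$ among $c_1,\dots,c_i$. Let $\inv(\bc)$ be the number of pairs $i<j$ with $c_i>c_j$. Set
$$\gamma_i=s_2^{-n_i}s_1^{m_i},\qquad e=\prod_iX_i(s\gamma_i)^{c_{i+1}-c_i}.$$

We identify a partition with its set of boxes $(r,t)$, where $r\ge1$ is the row and $t\geq1$ is the column. For a set of boxes $\la$ put $L_\la=\sum_{(r,t)\in\la}q_2^{r-1}q_1^{t-1}\in R$. In membership conditions, a box with $r=0$ or $t=0$ is considered to lie in every partition.

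Let $\mc P(\bc)$ be the set of sequences of partitions $\bla=(\la^0,\dots,\la^{n+m})$ such that
\begin{itemize}
\item $\la^0=\la^{n+m}=\emptyset$;
\item if $c_i=2$, then $\la^i$ is obtained from $\la^{i-1}$ by adding at most one box in each column;
\item if $c_i=1$, then $\la^i$ is obtained from $\la^{i-1}$ by removing at most one box in each row.
\end{itemize}
To each sequence we attach the monomial
\begin{equation}\label{M}
M_\bla=e\prod_iA_i^{-\gamma_iL_{\la^i}}(1).
\end{equation}
These monomials are distinct. Such sequences are known to encode domino tilings, see \cite{BCC}, and the combinatorial part of the next lemma is the usual local move behind the dual Cauchy identity.

\begin{lem}\label{flip lem}
Let $(c_i,c_{i+1})=(2,1)$, and let $\tilde\bc$ be the reflected word. A collection $(\la^j)_{j\ne i}$ can be completed to an element of $\mc P(\bc)$ if and only if it can be completed to an element of $\mc P(\tilde\bc)$. In this case the monomials of the completions in $\mc P(\bc)$ form a cube of color $i$. Those in $\mc P(\tilde\bc)$ form the reflected cube, which has half as many elements.
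\end{lem}
\begin{proof}
Put $\mu=\la^{i-1}$ and $\nu=\la^{i+1}$. For both words, a suitable $\la^i$ exists if and only if
\begin{equation}\label{compat}
(r,t)\in\nu\Rightarrow(r-1,t)\in\mu,\qquad (r,t)\in\mu\Rightarrow(r,t-1)\in\nu .
\end{equation}
For $\bc$, the partition $\la^i$ is then $\mu\cup\nu$ with any subset of $\mathsf A$ added. For $\tilde\bc$, it is $\mu\cap\nu$ with any subset of $\mathsf R$ removed. Here
\begin{align*}
\mathsf A&=\{(r,t)\notin\mu\cup\nu\mid (r-1,t)\in\mu,\ (r,t-1)\in\nu\},\\
\mathsf R&=\{(r,t)\in\mu\cap\nu\mid (r,t+1)\notin\mu,\ (r+1,t)\notin\nu\}.
\end{align*}

The exponent of $X_i$ in $M_\bla$ is $s\gamma_i$ times
\begin{equation}\label{exp21}
-1+(1-q_1q_2)L_{\la^i}+q_2(q_1-1)L_\mu+q_1(q_2-1)L_\nu .
\end{equation}
Let $M$ be the monomial with $\la^i=\mu\cup\nu$. For it, \eqref{exp21} is the left hand side of
\begin{equation}\label{AR}
-1+L_{\mu\cup\nu}+q_1q_2L_{\mu\cap\nu}-q_2L_\mu-q_1L_\nu=q_1q_2L_{\mathsf R}-L_{\mathsf A}.
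\end{equation}
To check \eqref{AR}, let $\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3\in\{0,1\}$ be the indicators of
$$(r,t)\in\mu\cup\nu,\quad (r-1,t)\in\mu,\quad(r,t-1)\in\nu,\quad(r-1,t-1)\in\mu\cap\nu .$$
The coefficient of $q_2^{r-1}q_1^{t-1}$ on the left is $\epsilon_0-\epsilon_1-\epsilon_2+\epsilon_3$. By \eqref{compat}, $\epsilon_0\le\epsilon_1,\epsilon_2\le\epsilon_3$. So the coefficient is $-1$ if $(r,t)\in\mathsf A$, it is $1$ if $(r-1,t-1)\in\mathsf R$, and it is $0$ otherwise.

A non-zero coefficient requires $\epsilon_0=0$ and $\epsilon_3=1$, which happens at most once on each diagonal $r-t=\mathrm{const}$. Different diagonals give different orbits. Therefore we have a cube, whose points $y$ are the terms of $\gamma_iL_{\mathsf A}$ and whose points $x$ are the terms of $\tilde\gamma_iL_{\mathsf R}$. Setting $q_1=q_2=1$ in \eqref{AR} gives $|\mathsf A|=|\mathsf R|+1$.

We have $a_{i-1}=s_1$, $a_{i+1}=s_2$ and $\tilde\gamma_i=\gamma_i/s=s_1\gamma_{i-1}=s_2\gamma_{i+1}$. This gives $\tau(e)=\tilde e$. By \eqref{tau} and $L_\mu+L_\nu-L_{\mu\cup\nu}=L_{\mu\cap\nu}$, the monomial $\tau(M)$ is the one for $\tilde\bc$ with $\la^i=\mu\cap\nu$. The factors $\tilde A_i(x)$ remove the boxes of $\mathsf R$.
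\end{proof}

\begin{thm}\label{E thm}
For every $\bc$ there is a unique element of $\mc K$ of the form
$$E=\sum_{\bla\in\mc P(\bc)}C_\bla M_\bla,\qquad C_\bla\in\C,\quad C_{(\emptyset,\dots,\emptyset)}=1 .$$
All $C_\bla$ are non-zero, and $\sigma E\doteq\tilde E$ for every odd reflection. The sum $\sum_\bla M_\bla$ is a basic $qq$-character in the sense of \cite[Section 2.1]{FJM1}, with $2^{\inv(\bc)}$ terms.
\end{thm}
\begin{proof}
Let $\mc E(\bc)$ be the intersection of $\mc K$ with the span of the $M_\bla$. At a fermionic node $i$, condition \eqref{comm} relates only monomials which differ by roots of color $i$. So it holds separately on each cube of Lemma \ref{flip lem}. By Theorem \ref{refl thm} and Lemma \ref{cube lem}, $\sigma$ is an isomorphism $\mc E(\bc)\to\mc E(\tilde\bc)$, and it preserves the property that all coefficients are non-zero.

For $\bc=(1^m,2^n)$ the set $\mc P(\bc)$ has one element. The corresponding monomial $X_m(s\gamma_m)$ produces no poles, so it lies in $\mc K$. This proves everything except that the $qq$-character is basic.

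At a fermionic node, a cube is a product of mutually generic elementary blocks of lengths $1$ and $2$. Let $c_i=c_{i+1}=2$, and write $\mu,\la,\nu$ for $\la^{i-1},\la^i,\la^{i+1}$. For fixed $\mu,\nu$, the parts $\la_r$ vary independently between
$$u_r=\max(\mu_r,\nu_{r+1})\quad\text{and}\quad v_r=\min(\mu_{r-1},\nu_r),\qquad \mu_0=\infty .$$
The exponent of $Y_i=X_i^{[s_1]}$ in $M_\bla$ is $\gamma_i/s_2$ times
\begin{equation}\label{exp22}
L_{\nu\setminus\la}-q_2L_{\la\setminus\mu}=\sum_rq_2^{r-1}\Bigl(\sum_{\la_r<t\le v_r}q_1^{t-1}-q_2\sum_{u_r<t\le\la_r}q_1^{t-1}\Bigr).
\end{equation}
So the sum over $\la_r$ is a bosonic elementary block of length $v_r-u_r+1$. These blocks are mutually generic because $v_{r+1}\le u_r$. The case $c_i=c_{i+1}=1$ is the same, with rows replaced by columns and with $s_1\leftrightarrow s_2$, $\mu\leftrightarrow\nu$.
\end{proof}

The substitution $s_1\leftrightarrow s_2$, $c_i\mapsto3-c_i$ preserves $b$ and inverts $\gamma_i$. Applying it to Theorem \ref{E thm}, we obtain a second current $F\in\mc K$. It has $2^{nm-\inv(\bc)}$ terms and the top monomial
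$$\bar e=\prod_iX_i(s/\gamma_i)^{c_i-c_{i+1}}.$$
So the product of the two $qq$-characters is of degree zero and has $2^{nm}$ terms.

\begin{rem}\label{tab rem}
Up to shifts of $z$, the currents $E,F$ are those of \cite{FJM1} in the two cases constructed there. For $\bc=(2^n,1,2^n)$, the $\la^i$ are columns which grow by $0$ or $1$ box at each of the first $n$ steps, as in \cite[Section 2.2]{FJM1}. For $\bc=(2^n,1^m)$ we have $F=X_n(s/\gamma_n)$, and $\mc P(\bc)$ is in bijection with the rectangular tableaux of \cite[Section 2.4]{FJM1}. Namely, $\la^i$ is the complement of the boxes containing the first $i$ letters in the $\min(i,n)\times m$ rectangle, rotated by $180^\circ$.
\end{rem}

\begin{thm}\label{indep thm}
Let $\bc,\bc'$ be two Dynkin diagrams of $\gl(n|m)$, and let $d=\inv(\bc)-\inv(\bc')$. For generic $P$ there is an isomorphism $\mc R:\mathbb F_P\to\mathbb F'_{P'}$ which identifies the currents of the two deformed $W$-algebras and satisfies
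$$\mc RE(z)\mc R^{-1}\doteq z^dE'(z),\qquad \mc RF(z)\mc R^{-1}\doteq z^{-d}F'(z).$$
Hence, for any fixed $D,\bar D$, the two extended algebras are isomorphic.
\end{thm}
\begin{proof}
Compose the operators of Theorem \ref{refl thm} and use Theorem \ref{E thm}. At a node with $(c_i,c_{i+1})=(2,1)$ we have $\deg_iE=-1$ and $\deg_iF=1$, and the reflection lowers $\inv$ by one. The factors $z^{\pm d}$ only renumber the Fourier coefficients.
\end{proof}

\subsection{The relations}
Each relation can now be computed in a diagram where one of the currents is a single vertex operator.

\begin{thm}\label{EE thm}
For every $\bc$, the products $E(z)*E(w)$ and $F(z)*F(w)$ have no poles. In the rationalization of Section \ref{prod sec},
\begin{align*}
(z-pw)\mathsf E(z)\mathsf E(w)+(w-pz)\mathsf E(w)\mathsf E(z)&=0,\\
(z-p^{-1}w)\mathsf F(z)\mathsf F(w)+(w-p^{-1}z)\mathsf F(w)\mathsf F(z)&=0.
\end{align*}
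\end{thm}
\begin{proof}
At any fermionic node $i$ we have $\cont{e(z)e(w)}_i\doteq z-w$. By Lemma \ref{cube lem}(ii), the contraction $\cont{e(z)e(w)}$ is independent of $\bc$ up to a constant. So by Theorem \ref{indep thm} we may take $\bc=(1^m,2^n)$, where $E(z)*E(w)=\no{E(z)E(w)}$. This is regular and symmetric, and \eqref{rat} gives the relation. For $F$ use $\bc=(2^n,1^m)$.
\end{proof}

The points $(n_i,m_i)$, $0\le i\le n+m$, form a lattice path in $\{0,\dots,n\}\times\{0,\dots,m\}$. Let $Z(\bc)$ be the set of the remaining $nm$ points. Put
$$\zeta_{k,l}=q_2^{-k}q_1^l,\qquad \Delta(u)=\prod_{(k,l)\in Z(\bc)}(u-\zeta_{k,l}),\qquad K(z,w)=\Delta(w/z)\,E(z)*F(w).$$

\begin{thm}\label{EF thm}
For every $\bc$, the product $K(z,w)$ has no poles. For $0\le k\le n$ and $0\le l\le m$, the current $T_{k,l}(z)=K(z,\zeta_{k,l}z)$ is a non-zero current of the deformed $W$-algebra, and $\sigma T_{k,l}\doteq\tilde T_{k,l}$ for every odd reflection. We have
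\begin{equation}\label{EF}
[E(z),F(w)]_*=-\sum_{(k,l)\in Z(\bc)}\frac{\delta(\zeta_{k,l}z/w)}{\zeta_{k,l}\,\Delta'(\zeta_{k,l})}\,T_{k,l}(z).
\end{equation}
In the standard diagram, $T_{k,l}$ is a linear combination with non-zero coefficients of the monomials $M_\bla X_n(s\zeta_{k,l}/\gamma_n)$ such that
\begin{equation}\label{supp}
(n-k,l)\in\la^n,\qquad (n-k+1,l+1)\notin\la^n .
\end{equation}
\end{thm}
\begin{proof}
At a fermionic node, $\cont{e(z)\bar e(w)}_i\doteq(w-\gamma_i^2z)^{-1}$, and $\gamma_i^2=\zeta_{n_i,m_i}$. The reflection at $i$ moves only the $i$-th point of the path. By Lemma \ref{cube lem}(ii), the ratio $\Delta(w/z)/\cont{e(z)\bar e(w)}$ is therefore independent of $\bc$ up to a constant. In the notation of Theorem \ref{indep thm},
$$\mc RK(z,w)\mc R^{-1}\doteq(z/w)^dK'(z,w).$$
So it is enough to study $K$ in the standard diagram.

There $F=X_n(s/\gamma_n)$, and $\la^n$ lies in the $n\times m$ rectangle. Put $u=w/z$. By \eqref{AX}, a box $(r,t)$ of $\la^n$ contributes the factor $(u-\zeta_{n-r+1,t-1})/(u-\zeta_{n-r,t})$ to $E(z)*F(w)$, and the other $\la^i$ do not contribute. Hence
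$$K(z,w)=\sum_\bla C_\bla\prod_{(r,t)\in\la^n}(u-\zeta_{n-r+1,t-1})\prod_{(r,t)\notin\la^n}(u-\zeta_{n-r,t})\ \no{M_\bla(z)F(w)},$$
where both products are over boxes of the rectangle. This has no poles. At $u=\zeta_{k,l}$ exactly the terms \eqref{supp} survive. Their monomials are distinct, and there is at least one of them, so $T_{k,l}\ne0$.

The current $T_{k,l}$ has degree zero, and it lies in $\mc K$ by Lemma \ref{prod lem}(ii). Formula \eqref{EF} follows from the partial fraction decomposition of $1/\Delta$.
\end{proof}

\begin{rem}
The smallest sequence satisfying \eqref{supp} consists of rectangles. By \eqref{exp21} and \eqref{exp22}, its monomial in $T_{k,l}$ is
$$\frac{X_k(s\gamma_kq_1^l)}{X_k(s\gamma_k)}\cdot\frac{X_{n+l}(s\gamma_{n+l}q_2^{n-k})}{X_{n+l}(s\gamma_{n+l})},\qquad X_0=X_{n+m}=1 .$$
For $l=m$, condition \eqref{supp} says that the last $n-k$ rows of the tableau in Remark \ref{tab rem} are filled with odd letters. So $T_{k,m}$ is, up to a shift and a scalar, the $W$-current of the $k\times m$ rectangle. For $\bc=(2^n,1,2^n)$, formula \eqref{EF} is the commutator of \cite[Section 3.3]{FJM1}. Interior points of the rectangle exist only for $n,m\ge2$. For example, in the standard diagram of $\gl(2|2)$ the current $T_{1,1}$ has $14$ terms.
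\end{rem}

Finally, we consider the first $W$-current. Put $\beta_i=s_2^{n_i}s_1^{m_i}$ and
\begin{equation}\label{Lambda}
\Lambda_1=X_1^{[s_{3-c_1}]}(1),\qquad \Lambda_{i+1}=\Lambda_iA_i(\beta_i)^{-1}.
\end{equation}
Explicitly, $\Lambda_i=X_i^h(\beta_{i-1})X_{i-1}^{-h}(\beta_i)$ with $h=[s_{3-c_i}]$. In the standard diagram $\mc K$ contains the current $T=\sum_{i=1}^{n+m}C_i\Lambda_i$ with $C_1=1$ and all $C_i\ne0$, \cite[Section 3.5]{FJM1}.

If $(c_i,c_{i+1})=(2,1)$, then $\{\Lambda_i,\Lambda_{i+1}\}$ is a cube, $\tau\Lambda_i=\tilde\Lambda_{i+1}$, and the reflected cube is $\{\tilde\Lambda_i,\tilde\Lambda_{i+1}\}$. The other $\Lambda_j$ do not contain $X_i$. So odd reflections take $T$ to a multiple of a current of the same form in every diagram.

\begin{thm}\label{TE thm}
Let $\epsilon=1$ if $c_1=2$, and $\epsilon=p$ if $c_1=1$. There are non-zero $E^{(1)},F^{(1)}\in\mc K$ such that
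$$[T(z),E(w)]_*=\delta(\epsilon w/z)\,E^{(1)}(w),\qquad [T(z),F(w)]_*=\delta(pw/\epsilon z)\,F^{(1)}(w).$$
The image of $E^{(1)}$ in the diagram $(1^m,2^n)$ is proportional to $\sum_iC_i\no{\Lambda_i(\epsilon w)E(w)}$, where $i\le m$ if $c_1=2$, and $i>m$ if $c_1=1$.
\end{thm}
\begin{proof}
For $\bc=(1^m,2^n)$, formula \eqref{AX} gives
$$T(z)*E(w)=\sum_{i\le m}C_i\no{\Lambda_i(z)E(w)}+p\,\frac{z-w}{z-pw}\sum_{i>m}C_i\no{\Lambda_i(z)E(w)}.$$
By Lemma \ref{cube lem}(ii), only the reflection at the node $1$ changes $\cont{\Lambda_1(z)e(w)}$. Up to constants,
\begin{equation}\label{node1}
\cont{\Lambda_1(z)e(w)}_1=
\begin{cases}(q_2z-w)/(z-pw)&\text{if }(c_1,c_2)=(2,1),\\ (q_2z-w)/(z-w)&\text{if }(c_1,c_2)=(1,2).\end{cases}
\end{equation}
So passing to a word with $c_1=2$ multiplies the $*$-product by $(z-pw)/(z-w)$. The residues lie in $\mc K$ by Lemma \ref{prod lem}(ii). The statement for $F$ follows by the substitution $s_1\leftrightarrow s_2$, $c_i\mapsto3-c_i$.
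\end{proof}

\section{The case of $\osp(2|2n)$}\label{osp sec}

In this section $n\ge2$. The nodes are $1,\dots,n,\bar n$. In \cite{FJM1} they are called $n,\dots,1,\bar1$.

\subsection{The diagrams and the currents}
For $0\le k\le n$, let $b^{(k)}$ be the matrix which on the nodes $1,\dots,n$ is the matrix of the word $\bc=(2^k,1,2^{n-k})$, and whose other non-zero entries are
\begin{align*}
&b_{\bar n\bar n}=[s],\qquad b_{n\bar n}=[s_2/s_1],\qquad b_{n-1,\bar n}=[s_1]&&(k=n),\\
&b_{\bar n\bar n}=-[s_1^2](s_1/s_2+s_2/s_1),\qquad b_{n\bar n}=[s_1^2]&&(k<n).
\end{align*}
The matrix $b^{(n)}$ is the one used in \cite{FJM1}. It is invariant under $n\leftrightarrow\bar n$, and
$$\det b^{(n)}=\pm[s_1]^n[s_2](s_1+s_1^{-1})(s_2^n+s_2^{-n}).$$
The node $k\geq1$ of $b^{(k)}$ satisfies \eqref{hyp}, and the reflection at this node gives $b^{(k-1)}$. Together with the images under $n\leftrightarrow\bar n$ we get $2n+1$ matrices. They are closed under odd reflections and correspond to all Dynkin diagrams of $\osp(2|2n)$.

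Define $M_\bla$, $\bla\in\mc P(\bc)$, by \eqref{M}. For $k<n$ we keep the same $e$, and for $k=n$ we take
$$e=X_n(s\gamma_n)^{-1}X_{\bar n}(sq_1\gamma_n).$$
Then $\tau(e)=\tilde e$ for each reflection $b^{(k)}\to b^{(k-1)}$, and $M_\bla/e$ contains no roots of color $\bar n$. So the proof of Lemma \ref{flip lem} and the existence and uniqueness part of the proof of Theorem \ref{E thm} apply without change. For each $b^{(k)}$ we get a unique $E=\sum C_\bla M_\bla\in\mc K$ with the top monomial $e$, and $\sigma E\doteq\tilde E$.

For $k=0$ we have $E=X_1(1/s_2)$. For $k=n$, the $\la^i$ are columns growing by $0$ or $1$ box, and $E$ is the current of \cite[Sections 2.3, 3.4]{FJM1} up to a shift of $z$. In this diagram $F$, $\bar e$, $\bar M_\bla$ are obtained from $E$, $e$, $M_\bla$ by $n\leftrightarrow\bar n$.

\begin{thm}\label{osp indep thm}
For every Dynkin diagram of $\osp(2|2n)$, odd reflections identify its commutant $\mc K$ with that of $b^{(n)}$. In particular, the images of $E$ and $F$ commute with all screening operators of this diagram. For generic $P$ and any fixed $D,\bar D$, the extended algebra which they generate is conjugate to the extended algebra of $b^{(n)}$.
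\end{thm}
\begin{proof}
Apply Theorem \ref{refl thm} along the chain of reflections.
\end{proof}

The currents $E,F$ are defined in \cite{FJM1} only for $b^{(n)}$. For $b^{(k)}$ with $k<n$, the theorem produces $F$ as a finite sum of vertex operators and their derivatives. We do not give a closed formula for it.

\subsection{The commutator}
From now on we work with $b^{(n)}$, unless stated otherwise. By Theorem \ref{osp indep thm} the relations carry over to the other diagrams. Put $Q=q_2^{n+1}$, $Y_0=1$, and $Y_k=X_k^{[s_1]}$ for $0<k<n$.

Let $\iota$ be the involution of monomials given by $X_j(c)\mapsto X_j(q_2^n/c)$. It sends $A_j(c)$ to $A_j(q_2^n/c)^{-1}$. Define $\Lambda_1,\dots,\Lambda_{n+1}$ by \eqref{Lambda}. The first $W$-current $T\in\mc K$ of \cite[Sections 2.3, 3.4]{FJM1} is a combination with non-zero coefficients of the $2n+2$ monomials $\Lambda_i$, $\iota\Lambda_i$. We normalize it to have the top monomial $Y_1(1)$. It is invariant under $n\leftrightarrow\bar n$.

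The next lemma is contained in \cite[Section 3.4]{FJM1}. We give a short proof.

\begin{lem}\label{osp TE lem}
The product $(x-z)(x-z/Q)\,T(x)*E(z)$ has no poles. At $x=z$ it is a non-zero multiple of $z^2E(q_2z)$. The same holds for $F$.
\end{lem}
\begin{proof}
The involution $\iota$ exchanges $f$ and $g$, so it commutes with the reflection of cubes. As in Section \ref{gl sec}, the image of $T$ for each $b^{(k)}$ is therefore supported on the monomials $\Lambda_i,\iota\Lambda_i$ of that matrix. For $k<n$ we have $\iota\Lambda_{n+1}=\Lambda_{n+1}A_{\bar n}(s_2^n)^{-1}$.

By \eqref{node1}, our $T(x)*E(z)$ corresponds to the product $\frac{x-pz}{x-z}\,T(x)*E(z)$ for $b^{(0)}$. There $E=X_1(1/s_2)$. Along the chain $\Lambda_1,\dots,\Lambda_{n+1},\iota\Lambda_{n+1},\dots,\iota\Lambda_1$, roots of color $1$ occur only at the first and the last step, as $A_1(s_1)^{-1}$ and $A_1(q_2^n/s_1)^{-1}$. By \eqref{AX}, the first and the last terms get coefficients proportional to
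$$\frac{x-pz}{x-z}\qquad\text{and}\qquad\frac{q_2^nx/q_1-z}{Qx-z},$$
and the other coefficients are constant. Finally, $\no{\Lambda_1(z)E(z)}=X_1(s_2z)=E(q_2z)$.
\end{proof}

The individual terms of $E(z)*F(w)$ have additional poles. The next lemma shows that they cancel.

\begin{lem}\label{pole lem}
The poles of $E(z)*F(w)$ are simple, and they are exactly $w=q_2^{\pm j}z$, $1\le j\le n$.
\end{lem}
\begin{proof}
Let $d(c)$ be the order of the pole at $w=cz$. The top term has coefficient $1$, so the product has no zeros and $d(c)\ge0$. Only finitely many $d(c)$ are non-zero. The symmetry $n\leftrightarrow\bar n$ gives $d(c)=d(1/c)$.

Consider
$$H(x,z,w)=(x-z)(x-z/Q)(x-w)(x-w/Q)\ T(x)*E(z)*F(w).$$
By Lemmas \ref{prod lem}(i) and \ref{osp TE lem}, its only poles are $w=cz$, of order at most $d(c)$.

A comparison of exponents gives $e(q_2z)=\no{\Lambda_1(z)e(z)\prod_{i=1}^nA_i(\gamma_iz)^{-1}}$. By \eqref{AX}, the contraction of this product of roots with $\bar e(w)$ is $(z-q_1w)/(q_1q_2z-q_1w)$. Therefore Lemma \ref{osp TE lem} yields
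\begin{equation}\label{H}
H(z,z,w)\doteq z^2\,\frac{(z-w)(z-w/Q)(z-q_1w)}{q_2z-w}\ E(q_2z)*F(w).
\end{equation}
Comparing the orders at $w=cz$, we obtain
\begin{equation}\label{ineq}
d(c/q_2)+\delta_{c,q_2}\le d(c)+\delta_{c,1}+\delta_{c,Q}+\delta_{c,1/q_1}.
\end{equation}

Descending from large $j$, we get $d(q_2^j)=0$ for $j>n$, and then
$$1+d(1)\le d(q_2)\le\dots\le d(q_2^n)\le1 .$$
So $d(1)=0$ and $d(q_2^j)=1$ for $1\le j\le n$. The values at negative $j$ follow by symmetry.

In the same way \eqref{ineq} shows that $d$ vanishes on all other cosets of $q_2^\Z$, except possibly on $q_1^{-1}q_2^\Z$. On this coset it vanishes by symmetry.
\end{proof}

\begin{lem}\label{res lem}
Let $0\le k\le n-1$ and $j=n-k$. The singular part of $E(z)*F(w)$ at $w=q_2^jz$ is
$$\frac{\mathsf a_j\,T_k(s_2^{-k-1}z)}{1-q_2^{-j}w/z},\qquad \mathsf a_j=p^j\,\frac{\prod_{r=1}^j(1-q_1q_2^r)}{\prod_{r=1}^{j-1}(1-q_2^r)},$$
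where $T_k\in\mc K$ has the top monomial $Y_k(1)$. Moreover, $T_0=1$.
\end{lem}
\begin{proof}
The residue lies in $\mc K$ by Lemma \ref{prod lem}(ii). Up to $C_\bla C_\bmu$, the coefficient of $\no{M_\bla(z)\bar M_\bmu(w)}$ in $E(z)*F(w)$ is
\begin{equation}\label{two}
\cont{(M_\bla/e)(z)\,\bar M_\bmu(w)}\ \cont{e(z)\,(\bar M_\bmu/\bar e)(w)}.
\end{equation}
Set $\gamma_{\bar n}=\gamma_n$. The exponent of each $X_i$ in $M_\bla$ or $\bar M_\bmu$ lies in $s\gamma_i\Z[q_1,q_2]$. For a monomial $t$ in non-negative powers of $q_1,q_2$ we have
$$\cont{A_i(\gamma_iq_2^{r-1}z)^{-1}X_i(s\gamma_itw)}=\frac{q_2^{r-1}z-tw}{q_1q_2^rz-tw}.$$
This can have a zero or a pole at $w=q_2^jz$ only if $r\ge j$. With $z$ and $w$ exchanged it has neither, so the second factor of \eqref{two} is regular.

Hence in a singular term the column $\la^n$ has at least $j$ boxes. Then $\la^i$ has at least $i-k$ boxes for all $i\le n$. Let $\bla^0$ be the smallest such sequence. Computing the exponents as in \eqref{exp21} and \eqref{exp22}, we find
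$$\no{M_{\bla^0}(z)\,\bar e(q_2^jz)}=Y_k(s_2^{-k-1}z).$$
Every other singular term is obtained from $\no{M_{\bla^0}(z)\bar e(w)}$ by multiplication by inverse roots. For $\bla=\bla^0$ and empty $\bmu$, the coefficient \eqref{two} is
$$\prod_{r=1}^j\frac{q_2^{r-1}z-q_1w}{q_1(q_2^rz-w)}=\frac{\mathsf a_j}{1-q_2^{-j}w/z}+\text{regular}.$$
Thus the singular part has the stated form, with $T_k$ equal to $C_{\bla^0}$ times a current with the top monomial $Y_k(1)$. We keep the non-zero factor $C_{\bla^0}$ in $T_k$, so here and below the top monomial of $T_k$, and the equality $T_0=1$, are understood up to this factor.

For $k=0$, the sequence $\bla^0$ is the largest one. A pole can come only from $i=r=n$ and $t=q_1$. The exponent of $X_n$ in $\bar M_\bmu$ is $s\gamma_nq_2^{|\mu^n|}$ or $s\gamma_nq_1q_2^{|\mu^n|}$, so $\bmu$ must be empty. Only one term is singular, and $T_0$ is a constant.
\end{proof}

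\begin{thm}\label{osp EF thm}
In type $\osp(2|2n)$ we have
$$[E(z),F(w)]_*=\sum_{k=0}^{n-1}\mathsf a_{n-k}\Bigl(\delta(q_2^{n-k}z/w)\,T_k(s_2^{-k-1}z)-\delta(q_2^{n-k}w/z)\,T_k(s_2^{-k-1}w)\Bigr).$$
The $T_k$ are the fundamental currents of the deformed $W$-algebra: $T_0\doteq1$, $T_1\doteq T$, and
\begin{equation}\label{fusion}
T_{k+1}(s_2z)\doteq\Res_{x=s_2^{k+1}z}T(x)*T_k(z)\,\frac{dx}{x}\qquad(1\le k\le n-2).
\end{equation}
They are normalized so that the top term of $T_k$ is $(-1)^jq_2^{-j(j-1)/2}\,Y_k(1)$, where $j=n-k$.
\end{thm}
\begin{proof}
The coefficients of $E$ are given in \cite[Sections 3.2, 3.4]{FJM1}: a box added at the step $i$ contributes the factor $-q_2^{i-n}$. This gives $C_{\bla^0}=(-1)^jq_2^{-j(j-1)/2}$ and hence the normalization.

Let $0\le k\le n-2$, so that $j\ge2$. Take the residue of $H(x,z,w)$ at $w=q_2^jz$ and set $x=z$. These operations commute, since $(w-q_2^jz)H$ is regular there. The scalar factor in \eqref{H} is finite and non-zero at $w=q_2^jz$. So, up to a power of $z$, the result is a non-zero multiple of $T_{k+1}(s_2^{-k}z)$.

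On the other hand, near $x=z$ the residue is an invertible scalar function times
$$(x-z)\,\cont{\Lambda_1(x)\,(M_{\bla^0}/e)(z)}\ T(x)*T_k(s_2^{-k-1}z).$$
For $k\ge1$ the ratio $M_{\bla^0}/e$ has no roots of color $1$, so the contraction equals $1$. This gives \eqref{fusion}. For $k=0$ the contraction is $\cont{Y_1(x)A_1(z/s_2)^{-1}}$, which has a simple pole at $x=z$. This gives $T_1\doteq T$.

It follows that all $T_k$ are invariant under $n\leftrightarrow\bar n$. By Lemmas \ref{pole lem} and \ref{res lem}, the poles $w=q_2^jz$ give the first group of terms in the commutator. The poles $z=q_2^jw$ give the second group, by the symmetry $n\leftrightarrow\bar n$ and the identity $[E(z),F(w)]_*=-[F(w),E(z)]_*$.
\end{proof}

\begin{rem}
Our $E(z)$ and $F(z)$ are multiples of the currents $V_\xi$ and $V_\eta$ of \cite{FJM1} taken at $s\gamma_nz$. By \eqref{rat}, Theorem \ref{osp EF thm} is the relation expected at the end of \cite[Section 3.4]{FJM1}. It shows in addition that the two families of $W$-currents appearing there coincide up to sign.
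\end{rem}

\begin{thebibliography}{FJMV}

\bibitem[BBF]{BBF} M. Bershtein, J.-E. Bourgine, and E. Fursman, {\it Deformed W-algebras and chiralized cluster seeds: subregular W-algebras and Inverse Quantum Hamiltonian Reduction}, arXiv:2606.30032

\bibitem[BCC]{BCC} J. Bouttier, G. Chapuy, and S. Corteel, {\it From Aztec diamonds to pyramids: steep tilings}, Trans. Amer. Math. Soc. {\bf 369} (2017), 5921--5959

\bibitem[BFM]{BFM} M. Bershtein, B. Feigin, and G. Merzon, {\it Plane partitions with a ``pit'': generating functions and representation theory}, Selecta Math. {\bf 24} (2018), 21--62

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, and A. Zelevinsky, {\it Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. {\bf 126} (2005), 1--52

\bibitem[FJM1]{FJM1} B. Feigin, M. Jimbo, and E. Mukhin, {\it Extensions of deformed $W$-algebras via $qq$-characters}, Transform. Groups {\bf 30} (2025), 1689--1722; section numbers refer to arXiv:2212.01649

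\bibitem[FJM2]{FJM2} B. Feigin, M. Jimbo, and E. Mukhin, {\it Extensions of a commuting pair of quantum toroidal $\gl_1$}, arXiv:2512.21750

\bibitem[FJMV]{FJMV} B. Feigin, M. Jimbo, E. Mukhin, and I. Vilkoviskiy, {\it Deformations of $\mc W$ algebras via quantum toroidal algebras}, Selecta Math. {\bf 27} (2021), Paper No. 52

\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, {\it Deformations of W-algebras associated to simple Lie algebras}, Comm. Math. Phys. {\bf 197} (1998), 1--32

\bibitem[FS]{FS} B. Feigin and A. Semikhatov, {\it $W^{(2)}_n$ algebras}, Nucl. Phys. {\bf B698} (2004), 409--449

\bibitem[H]{H} K. Harada, {\it Quantum deformation of Feigin-Semikhatov's W-algebras and 5d AGT correspondence with a simple surface operator}, arXiv:2005.14174

\bibitem[Ka]{Ka} V. Kac, Vertex Algebras for Beginners, 2nd ed., University Lecture Series {\bf 10}, Amer. Math. Soc., 1998

\bibitem[Ko]{Ko} T. Kojima, {\it Quadratic relations of the deformed W-superalgebra $W_{q,t}(A(M,N))$}, J. Phys. A {\bf 54} (2021), Paper No. 335201

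\bibitem[KP]{KP} T. Kimura and V. Pestun, {\it Quiver W-algebras}, Lett. Math. Phys. {\bf 108} (2018), 1351--1381

\bibitem[LS]{LS} A. Litvinov and L. Spodyneiko, {\it On W algebras commuting with a set of screenings}, arXiv:1609.06271

\bibitem[P]{P} T. Proch\'azka, {\it Instanton R-matrix and W-symmetry}, arXiv:1903.10372

\end{thebibliography}
\end{document}
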